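# SUBMODULES OF N=2 FEIGIN-FUCHS MODULES AND HAMILTONIAN REDUCTION OF SL(2,1) WAKIMOTO MODULES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine all submodules of every Feigin-Fuchs module of the N=2 super Virasoro algebra, in the Neveu-Schwarz and Ramond sectors, for every central charge $c\ne3$. The submodule lattice is distributive outside one explicit family. The Loewy length is at most four unless $c$ is a rational number greater than 3. By Hamiltonian reduction we also obtain all submodules of the Wakimoto modules of the SL(2,1) Kac-Moody algebra at every non-integer level.

## 1. Introduction

The Drinfeld-Sokolov reduction [1] turns the Wakimoto construction [2] of a Kac-Moody (KM) algebra into a free field realization of a conformal algebra. Bershadsky and Ooguri applied it to superconformal algebras [3]. Kimura gave a supercovariant version, in which the super OSp(1,2) and SL(2,1) currents reduce to the N=1 and N=2 Feigin-Fuchs representations [4]. Both the Wakimoto construction [5] and the supersymmetric reduction [6] have since been extended to higher rank.

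These constructions make a Fock space into a module, but they do not give its submodules. That problem was solved by Feigin and Fuchs for the Virasoro algebra [7], and it was studied by Bernard and Felder for $\widehat{sl}(2)$ [8]. Iohara and Koga solved it for N=1 and for the twisted sector of N=2 [9]. In the Neveu-Schwarz and Ramond sectors of N=2 there are detailed results on Verma modules [10][11] and free field resolutions of particular representations [12][13]. To our knowledge, the submodules of the Fock modules have not been classified. One difficulty is that a composition factor can occur twice.

In this paper we give the classification. Write $c=3-6/\kappa$ and $\mathbb Z'=\mathbb Z+\frac12$. A Fock module $F(x,y)$ depends on two momenta. Put $p=x+y$, and let $\mathcal P_p$ be the ordered set of composition factors of the Virasoro Fock module of momentum $p$, described in sect. 3. The submodules of $F(x,y)$ are as follows.

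| Parameters | Submodules |
|---|---|
| $x,y\notin\mathbb Z'$ | down-sets of $\mathcal P_p$ (Theorem 1) |
| exactly one of $x,y$ in $\mathbb Z'$ | down-sets of $\mathcal P_p\times\{0<1\}$ (Theorem 1) |
| $x,y\in\mathbb Z'$, $\kappa\in\mathbb Q_{>0}$ | down-sets of the ordered set (4.4) (Theorem 2) |
| $x,y\in\mathbb Z'$, $\kappa\notin\mathbb Q_{>0}$ | an explicit list, obtained by gluing two $\widehat{sl}(2)$ Verma modules (Theorem 3) |

Theorem 4 carries this classification to the SL(2,1) Wakimoto modules.

Our main tool is a comparison of $F(x,y)$ with the ghost realization of [14], which places each submodule between two Virasoro submodules. We also use the equivalence between N=2 and $\widehat{sl}(2)$ modules, found in [15] and proved in [16]. Building modules from Virasoro modules and inverting a root current are ideas of Semikhatov and Adamović [17].

In sect. 2 we compare the two realizations. Sect. 3 treats modules with the character of a Verma module. The classification is proved in sect. 4 and applied to SL(2,1) in sect. 5. Sect. 6 states what remains open.

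## 2. Feigin-Fuchs Construction of N=2 Super Virasoro Algebra

Fix $\kappa\in\mathbb C^\times$. Take free fields whose only singular operator products are
$$a(z)b(w)\sim\frac{\kappa}{(z-w)^2},\qquad \psi^+(z)\psi^-(w)\sim\frac1{z-w}.$$
In components, the Feigin-Fuchs currents are
$$
\begin{aligned}
&G^+=(\partial+a)\psi^+,\qquad G^-=(\partial+b)\psi^-,\qquad J=\,:\!\psi^+\psi^-\!:+\frac{a-b}\kappa,\\
&L=\frac1\kappa\Big(:\!ab\!:+\tfrac12\partial(a+b)\Big)+\tfrac12\big(:\!\partial\psi^+\psi^-\!:-:\!\psi^+\partial\psi^-\!:\big).
\end{aligned}\tag{2.1}
$$
They are normalized by
$$\{G_r^+,G_s^-\}=\kappa\Big(L_{r+s}+\frac{r-s}2J_{r+s}+\frac c6\big(r^2-\tfrac14\big)\delta_{r+s,0}\Big).$$
Let $F=F(x,y)$ be the Neveu-Schwarz Fock module with $a_0=x+\frac12$ and $b_0=y+\frac12$. The Ramond Fock modules are obtained from these by spectral flow, which preserves submodules. We put
$$p=x+y,\qquad \mu=x-y,$$
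and write $\operatorname{Sub}X$ for the lattice of submodules of $X$.

There are two symmetries. The first is conjugation, $a\leftrightarrow b$, $\psi^+\leftrightarrow\psi^-$. The second is the transposition $\psi_r^\pm\mapsto\psi_{-r}^\mp$, $a_m\leftrightarrow-b_{-m}$ $(m\ne0)$. They give
$$\operatorname{Sub}F(x,y)\cong\operatorname{Sub}F(y,x)\cong\operatorname{Sub}F(-x,-y)^{\rm op}.\tag{2.2}$$

The fermion Fock space $\Lambda$ has a monomial basis $\omega_S$, where $S\subset\mathbb Z'$ differs from $\{r<0\}$ by a finite set. The operator $\psi^+_{-r}$ adds $r$ to $S$, and $\psi_r^-$ removes it. We write $|n\rangle$ for the vector with $S=\{r<n\}$. We grade modules by
$$n=J_0-\frac\mu\kappa,\qquad \ell=L_0-\frac{n^2}2+\frac{\mu^2}{4\kappa}.$$
On $F$, $n$ is the fermion charge, and $\ell-(p^2-1)/4\kappa$ is the oscillator level above $|n\rangle$. On a vector of degree $(n,\ell)$,
$$\{G^+_{-r},G_r^-\}=\kappa\ell+\tfrac14-\big(r+\tfrac\mu2\big)^2\qquad\text{for }r=n\pm\tfrac12.\tag{2.3}$$

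We call a module *bounded below* if, for each $\ell$, it vanishes in degree $(n,\ell)$ for $n\ll0$. We define *bounded above* in the same way, and *bounded* means both.

The fields $\psi^+$, $G^-$, $b$ and $N=a+\kappa:\!\psi^+\psi^-\!:$ form a $gl(1|1)$ current algebra. The vertex algebra they generate contains (2.1), since
$$G^+=\,:\!N\psi^+\!:+(1-\kappa)\partial\psi^+.$$
This current algebra has a second Wakimoto realization, by free fields $\tilde a,b,\chi^\pm$ with the same operator products as before:
$$\psi^+=(b-\partial)\chi^+,\qquad G^-=\chi^-,\qquad N=\tilde a+\kappa j,\qquad j=\,:\!\chi^+\chi^-\!:.\tag{2.4}$$
Expand $\chi^+=\sum\chi_r^+z^{-r+1/2}$ and $\chi^-=\sum\chi_r^-z^{-r-3/2}$, and let $\chi^\pm_r$ act on $\Lambda$ as $\psi_r^\pm$ did. Then $j_0=n+1$. Let $\tilde F$ be the Fock module with $\tilde a_0=x+\frac12-\kappa$ and $b_0=y+\frac12$.

**Lemma 1.** *If $y\notin\mathbb Z'$, then $F\cong\tilde F$. If $y\in\mathbb Z'$, there are submodules $K^+\subset F$ and $\tilde K\subset\tilde F$ with*
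$$K^+\cong\tilde F/\tilde K,\qquad F/K^+\cong\tilde K.\tag{2.5}$$
*Here $K^+$ is bounded below and $F/K^+$ is bounded above.*

*Proof.* Put $E(z)=\exp(-\sum_{m\ne0}b_mz^{-m}/m)$. Define $(\eta,\xi)=(E^{-1}\psi^+,E\psi^-)$ on $F$, and $(\eta,\xi)=(E^{-1}\chi^+,E\chi^-)$ on $\tilde F$. These are free fermions commuting with the nonzero modes of $N$ and $b$. Both modules thus become the tensor product of the Fock space of those modes with a copy of $\Lambda$. In both, $N_0=x+\frac12+\kappa n$.

Consider the coefficient of $z^{r-1/2}$ in $E^{-1}\psi^+$ and that of $z^{-r-3/2}$ in $EG^-$. They are
$$\big(\eta_{-r},\,(y-r)\xi_r\big)\ \text{ on }F,\qquad \big((y-r)\eta_{-r},\,\xi_r\big)\ \text{ on }\tilde F.$$
For all $r\ne y$, these pairs are intertwined by the diagonal map
$$\omega_S\longmapsto\prod_{\substack{r\in S,\ r>0\\ r\ne y}}(y-r)\prod_{\substack{r\notin S,\ r<0\\ r\ne y}}(y-r)^{-1}\ \omega_S.\tag{2.6}$$
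This proves the first claim.

For $y\in\mathbb Z'$, let $K^+$ be the part with $y\in S$, and $\tilde K$ the part with $y\notin S$. They are submodules, and (2.6) gives (2.5). At a fixed level, $y\in S$ for $n\gg0$ and $y\notin S$ for $n\ll0$. ∎

For $x\in\mathbb Z'$, conjugation gives a submodule $K^-\subset F$ which is bounded above, with $F/K^-$ bounded below. The modules $K^\pm$ are the kernels of the two fermionic screening charges.

On $\tilde F$ put
$$P=\tilde a+b,\qquad I=\tilde a-b,\qquad T=\frac{:\!P^2\!:}{4\kappa}+\frac{1-\kappa}{2\kappa}\partial P.$$
The field $T$ is a Virasoro field of central charge $13-6(\kappa+\kappa^{-1})$, commuting with $I$ and $\chi^\pm$. Substituting (2.4), we obtain the ghost realization [14]:
$$
\begin{aligned}
&G^-=\chi^-,\qquad J=j+\frac I\kappa,\qquad L=T-\frac{:\!I^2\!:}{4\kappa}+\tfrac12\partial I+L^{\rm gh},\\
&G^+=\Big(\kappa T-\tfrac14:\!I^2\!:+\tfrac{\kappa-1}2\partial I\Big)\chi^+-I\partial\chi^+-\kappa:\!j\,\partial\chi^+\!:+(\kappa-1)\partial^2\chi^+,
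\end{aligned}\tag{2.7}
$$
where $L^{\rm gh}$ involves only $\chi^\pm$.

Let $\mathcal F_p$ be the Fock module of $P$ with $P_0=p+1-\kappa$. Its highest weight for $T$ is
$$h(p)=\frac{p^2-(\kappa-1)^2}{4\kappa}.$$
Let $\pi$ be the Fock module of $I$ with $I_0=\mu-\kappa$. For a Virasoro subquotient $M$ of $\mathcal F_p$, (2.7) makes
$$R(M)=M\otimes\pi\otimes\Lambda$$
an N=2 module. In particular $\tilde F=R(\mathcal F_p)$.

Let $w\in M$ be a singular vector of weight $h(q)$, and put $w_n=w\otimes1\otimes|n\rangle$. By (2.3), for $r=n+\frac12$,
$$G_r^-w_{n+1}=w_n,\qquad G^+_{-r}w_n=\Big(\tfrac{q^2}4-\big(r+\tfrac\mu2\big)^2\Big)w_{n+1}.\tag{2.8}$$

**Lemma 2.** *(a) For each submodule $X\subset R(M)$ there is a unique pair of Virasoro submodules $\Phi_0\subset\Phi_1\subset M$ such that*
$$R(\Phi_0)\subset X\subset R(\Phi_1),$$
*with $X/R(\Phi_0)$ bounded above and $R(\Phi_1)/X$ bounded below.*

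*(b) If $\mu\notin\mathbb Z$, then $R(M)$ has no nonzero bounded subquotient.*

*Proof.* (a) Let $U\subset M\otimes\pi$ be spanned by the coefficients of all vectors of $X$ in the basis $\omega_S$. Then $X\subset U\otimes\Lambda$.

Take $\sum_i v_i\otimes\omega_{S_i}\in X$ of fixed charge, with distinct $S_i$, and take $m\ll0$. The product of the $G_r^-$ over $r\in S_i$, $r>m$, kills every term except the $i$-th, which it sends to $\pm v_i\otimes|m\rangle$. Hence each $v\in U$ satisfies $v\otimes|m\rangle\in X$ for $m\ll0$.

Apply the modes of $J$, and then those of $L$, to this vector. Their ghost parts preserve $U\otimes\Lambda$, so (2.7) shows that $U$ is stable under $I$ and $T$. Therefore $U=\Phi_1\otimes\pi$ for a Virasoro submodule $\Phi_1$.

For fixed $\ell$, only a finite-dimensional part of $U$ contributes to $R(\Phi_1)$, and one value of $m$ works for all of it. For $n\ll m$, every contributing $\omega_S$ has $S\subset\{r<m\}$, so it is obtained from $|m\rangle$ by modes of $G^-$. Thus $R(\Phi_1)/X$ is bounded below.

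The same argument applies to the annihilator of $X$ in the graded dual of $R(M)$, where the transpose of $G_r^-$ adds $r$ to $S$. This gives $\Phi_0$. The pair is unique because $R(M')$ is bounded on neither side when $M'\ne0$.

(b) In a nonzero bounded subquotient take the lowest $\ell$, and let $n_-\le n_+$ be the extreme charges there. For $r=n_\pm\pm\frac12$, both $G^+_{-r}$ and $G_r^-$ kill the vectors of degree $(n_\pm,\ell)$. So the right side of (2.3) vanishes at these two distinct values of $r$. This forces $\mu=-n_+-n_-\in\mathbb Z$. ∎

## 3. Modules with the Character of a Verma Module

In a multiplicity-free module with finite-dimensional weight spaces, write $S\ge S'$ if every submodule having the composition factor $S$ also has $S'$. The submodules then correspond to the *down-sets* of this order, that is, the sets closed under passing to smaller elements.

In this section $M(p)$ is either the Verma module of $T$ of weight $h(p)$, or the Verma module of $\widehat{sl}(2)$ of level $\kappa-2$ and spin $(p-1)/2$. We use the following known facts [7][18][19].

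- $M(p)$ is multiplicity-free, and each factor is the head of a Verma submodule.
- The factors fall into rows $0,1,2,\dots$ of at most two elements. A factor lies strictly above exactly the factors of later rows.
- $M(p+t)$ is simple over $\mathbb C((t))$.

An *edge* $S\to S'$ is a pair of factors with $S'$ in the row after $S$.

Let $Y_t$ be a family of modules on a fixed graded space, polynomial in $t$, with the character of $M(p+t)$. Let $f(S)$ be the multiplicity of $S$ in the cokernel of the natural map $M(p+t)\to Y_t$ over $O=\mathbb C[[t]]$. The order of vanishing of its determinant in weight $\nu$ is then $\sum_Sf(S)\dim S_\nu$. Let $g(S)$ be the same number for the family of contragredient Verma modules.

**Lemma 3.** *Along each edge $S\to S'$,*
$$0\le f(S')-f(S)\le g(S')-g(S).\tag{3.1}$$
*In $Y_0$ we have $S>S'$ exactly when the first inequality is an equality, and $S'>S$ exactly when the second is. These relations generate the order of $Y_0$.*

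*Proof.* We use the method of graduated orders [20]. Over $O$, the Verma module $M$, its contragredient $M^\vee$ and $Y$ are lattices in one simple module, with a common highest weight vector. Keep only the weight spaces down to a large finite depth. Let $\mathcal A$ be the $O$-algebra spanned by the matrix blocks of the enveloping algebra between them.

The nonzero truncations of the factors are pairwise non-isomorphic simple $\mathcal A$-modules. Since $\mathcal A$ is finite over $O$, idempotents lift. Choose an idempotent $e_S$ of rank one on $S$ and zero on the other factors. Then
$$e_SM=O\,m_S,\qquad e_SY=t^{-f(S)}O\,m_S,\qquad e_SM^\vee=t^{-g(S)}O\,m_S$$
for some vector $m_S$. Define $d(S,S')$ by $e_{S'}\mathcal A\,m_S=t^{d(S,S')}O\,m_{S'}$. A submodule of $Y_0$ has the factor $S$ exactly when it contains the line $e_SY_0$. Hence
$$d(S,S')+f(S')-f(S)\ge0,$$
with equality exactly when $S\ge S'$ in $Y_0$.

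Suppose $S$ lies in an earlier row than $S'$. Taking $Y=M$ gives $d(S,S')=0$, and taking $Y=M^\vee$ gives $d(S',S)=g(S')-g(S)$. This proves (3.1) and the two criteria for all such pairs. Since $f$ and $g-f$ are monotone, an equality for such a pair holds along every edge between them.

It remains to consider a relation within one row. If it did not pass through another row, there would be a nonsplit subquotient of length two. That subquotient is a highest weight module or the contragredient of one. One factor would then occur in the Verma module of the other, which is false. ∎

Take first $Y_t=\mathcal F_{p+t}$. At level $m$, the determinant of $M(p)\to\mathcal F_p$ is a nonzero multiple of
$$\prod_{r,s\ge1}(p+r-s\kappa)^{\mathsf p(m-rs)},\tag{3.2}$$
where $\mathsf p$ counts partitions. The Kac determinant is proportional to the product of (3.2) at $p$ and at $-p$ [7][18]. So $f=f_+$ and $g=f_++f_-$, where
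$$f_\pm(S)=\#\{(r,s)\in\mathbb Z_{>0}^2:\ s\kappa-r=\pm p,\ \ S\text{ occurs in }M(r+s\kappa)\}.$$

We thus recover the theorem of Feigin and Fuchs in the following form. The ordered set $\mathcal P_p$ of $\mathcal F_p$ consists of the factors of $M(p)$. An edge $S\to S'$ gives $S>S'$ if $f_+(S)=f_+(S')$, and $S'>S$ if $f_-(S)=f_-(S')$. Every factor has weight $h(q)$ for some $q\in p+2\mathbb Z$. For $\kappa\notin\mathbb Q_{<0}$, chains in $\mathcal P_p$ have at most three elements [7].

Now let $p\in\mathbb Z$, and put $q_0=|p|$. If $\kappa=\pm u/v$ with coprime $u,v>0$, let $q_1,q_2,\dots$ be the succeeding non-negative elements of $\{p,-p\}+2u\mathbb Z$. They are taken in increasing order for $\kappa>0$ and in decreasing order for $\kappa<0$. If $\kappa\notin\mathbb Q$, there is only $q_0$. Put
$$\delta=2\ \text{ if $\kappa$ is rational and }u\nmid p,\qquad \delta=1\ \text{ otherwise}.$$
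The Virasoro Verma module is a chain of factors $\mathcal L_j$ of weight $h(q_j)$.

For $\kappa=u/v>0$, call $j$ *low* if $q_j\equiv p\pmod{2u}$, and *high* otherwise. The function $f_\pm$ jumps at $j\ge1$ exactly when $q_j\equiv\mp p\pmod{2u}$. If $\delta=1$, all indices are low and $\mathcal F_p$ is semisimple. If $\delta=2$, low and high indices alternate, and the relations are $\mathcal L_j>\mathcal L_{j\pm1}$ for high $j$.

For $\widehat{sl}(2)$, write $M^-(p)$ for the Verma module, and $M^+(p)$ for its conjugate under the Weyl reflection of $sl(2)$. We need the following simple modules.

- $V_j$ is the simple quotient of $M^\pm(q_j)$, for $q_j>0$. It has finite-dimensional $L_0$-eigenspaces and does not depend on the sign. It is omitted if $q_j=0$.
- $D_j^\pm$ is the simple quotient of $M^\pm(-q_j)$.

The rows of $M^\pm(q_0)$ are [19]
$$
\begin{aligned}
\delta=2:&\quad V_0\ \big|\ D_0^\pm,V_1\ \big|\ D_1^\pm,V_2\ \big|\ \cdots,\\
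\delta=1:&\quad V_0\ \big|\ D_0^\pm\ \big|\ V_1\ \big|\ D_1^\pm\ \big|\ \cdots,
\end{aligned}\tag{3.3}
$$
and $M^\pm(-q_0)$ is the submodule with head $D_0^\pm$.

Let $\kappa=u/v>0$, and consider any of these Verma modules. By the Jantzen sum formula [19], $g(S)$ counts the Verma submodules which contain $S$ and are obtained by one reflection. For $\delta=2$ these submodules fill the odd rows, and for $\delta=1$ they fill all rows after row 0. In both cases $g(S)$ is the number of the row of $S$. So the right side of (3.1) is 1, and Lemma 3 gives:
$$\text{every edge is a relation of $Y_0$ in one of its two directions.}\tag{3.4}$$

## 4. Submodules of N=2 Feigin-Fuchs Modules

We begin with the cases in which at most one fermionic screening charge acts.

**Theorem 1.** *If $x,y\notin\mathbb Z'$, then $\operatorname{Sub}F(x,y)$ is the lattice of down-sets of $\mathcal P_p$. If exactly one of $x,y$ lies in $\mathbb Z'$, it is the lattice of down-sets of $\mathcal P_p\times\{0<1\}$.*

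*Proof.* By (2.2) we may assume $y\notin\mathbb Z'$, so that $F\cong R(\mathcal F_p)$.

Let $x\notin\mathbb Z'$, and suppose that a submodule $X$ has $\Phi_0\ne\Phi_1$. Take a singular vector $w\in\Phi_1/\Phi_0$. It has weight $h(q)$ with $q\in p+2\mathbb Z$, and $w_n\in X/R(\Phi_0)$ for $n\ll0$. The coefficient in (2.8) can vanish only if $r\equiv y$ or $r\equiv-x$ modulo $\mathbb Z$, which is excluded. Hence all $w_n$ lie in $X/R(\Phi_0)$, although this module is bounded above. This contradiction shows that the submodules are exactly the $R(\Phi)$.

Let $x\in\mathbb Z'$. For any $\Phi_0\subset\Phi_1$, the submodule
$$R(\Phi_0)+\big(K^-\cap R(\Phi_1)\big)\tag{4.1}$$
has the pair $(\Phi_0,\Phi_1)$ in the sense of Lemma 2. If $X$ and $X'$ have the same pair, then $(X+X')/X\cong X'/(X\cap X')$ is bounded. It is zero because $\mu\notin\mathbb Z$, and by symmetry $X=X'$. So (4.1) lists each submodule once. Nested pairs of down-sets of $\mathcal P_p$ are the down-sets of $\mathcal P_p\times\{0<1\}$. ∎

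For Theorems 2 and 3 let $x,y\in\mathbb Z'$, so that $p\in\mathbb Z$. We use the main theorem of [16] in the following form.

Tensor an N=2 module $X$ with the lattice vertex superalgebra of $\sqrt{-1}\,\mathbb Z$. The product carries commuting actions of $\widehat{sl}(2)$ at level $\kappa-2$ and of a Heisenberg algebra. Let $\Omega X$ be the space of Heisenberg vacuum vectors whose charge is that of the vectors $v\otimes1$ with $n=0$. Consider modules with finite-dimensional weight spaces and with $L_0$ bounded below in each charge sector. Then $\Omega$ is an equivalence between the corresponding blocks of such modules.

In particular $\Omega$ preserves submodule lattices. By its construction, the space of degree $(n,\ell)$ in $X$ has the same dimension as the space of $sl(2)$-weight $\mu+2n$ and conformal weight $\ell$ in $\Omega X$. We use the names $V_j,D_j^\pm$ on both sides. Thus $V_j$ is bounded, $D_j^+$ is bounded below only, and $D_j^-$ is bounded above only.

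To find the character of $K^+$, let $C_d(\zeta)$ count by level the sets $S\ni y$ of charge $y+\frac12+d$. Put $\varphi=\prod_{m\ge1}(1-\zeta^m)$. Adding $y$ to the sets which do not contain it gives $C_d+\zeta^{d+1}C_{d+1}=\varphi^{-1}$. Hence
$$C_d=\varphi^{-1}\sum_{i\ge0}(-1)^i\zeta^{di+i(i+1)/2}.$$
The standard bosonization identity for a $\beta\gamma$ system reads
$$\varphi^{-1}\sum_{d\in\mathbb Z} z^dC_d=\prod_{m\ge1}(1-z\zeta^{m-1})^{-1}(1-z^{-1}\zeta^m)^{-1}.$$
Together with particle-hole symmetry and conjugation, it gives
$$\operatorname{ch}\Omega K^\pm=\operatorname{ch}M^\pm(-p),\qquad \operatorname{ch}\Omega(F/K^\pm)=\operatorname{ch}M^\mp(p).\tag{4.2}$$
The characters of the $V_j$ and $D_j^\pm$ are linearly independent, so characters determine multiplicities.

For $K^+$ and $F/K^+$, (4.2) remains true when $x$ is replaced by $x+t$. The nonzero Heisenberg modes do not depend on $t$, so $\Omega$ produces polynomial families on fixed spaces. Lemma 3 therefore applies to them.

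Write $V_j^\downarrow$ for the copies of $V_j$ in $K^\pm$, and $V_j^\uparrow$ for those in $F/K^\pm$. By (3.3) and (4.2),
$$V_j^\uparrow\text{ occurs if }j\ge\delta\text{ or }p>0,\qquad V_j^\downarrow\text{ occurs if }j\ge\delta\text{ or }p<0,\tag{4.3}$$
and not otherwise. Each $D_j^\pm$ occurs once in $F$.

For $\kappa=u/v>0$, let $\mathcal Q_p$ be the set of these symbols, with the order generated by
$$
\begin{aligned}
&V_j^\uparrow,\ V_{j+\delta}^\uparrow\ >\ D_j^\pm\ >\ V_j^\downarrow,\ V_{j+\delta}^\downarrow&&\text{for all }j,\\
&Z_j>Z_{j\pm1}&&\text{for high }j\text{ and }Z=V^\uparrow,D^+,D^-,V^\downarrow.
\end{aligned}\tag{4.4}
$$
Symbols which do not occur are dropped from (4.4).

**Theorem 2.** *Let $x,y\in\mathbb Z'$ and $\kappa\in\mathbb Q_{>0}$. Then $\operatorname{Sub}F(x,y)$ is the lattice of down-sets of $\mathcal Q_p$.*

*Proof. Step 1: the modules $R(\mathcal L_j)$.* We have $\operatorname{ch}\mathcal L_j=\operatorname{ch}\mathcal F_{q_j}-\operatorname{ch}\mathcal F_{q_{j+1}}$. Apply (4.2) to $q_j$ and to $q_{j+1}$, with the same $\mu$. Subtracting, we find that $R(\mathcal L_j)$ has the factors
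$$D_j^+,\quad D_j^-,\quad V_j,\quad V_{j+\delta}.\tag{4.5}$$
By Lemma 2, its proper submodules are bounded above and its proper quotients are bounded below. Hence its socle is $D_j^-$ and its head is $D_j^+$.

*Step 2: the orders of $K^\pm$ and $F/K^\pm$.* Let $M_0\subset\mathcal F_p$ be the sum of the $\mathcal L_j$ with $j$ low. Both $R(M_0)$ and $\tilde F/R(M_0)$ are direct sums of modules $R(\mathcal L_j)$. By (4.5), the first has only factors of low index and the second only factors of high index.

This induces two-step filtrations on $\tilde K$ and $\tilde F/\tilde K$. In neither module can a low factor lie above a high one. The two pieces of $\tilde K$ are submodules of the direct sums, so $D_j^-$ is minimal in its piece. The two pieces of $\tilde F/\tilde K$ are quotients of them, so $D_j^+$ is maximal in its piece.

The edges of (3.3) are of two kinds. Those joining $D_j^\pm$ to $V_j$ or $V_{j+\delta}$ stay within one piece. For $\delta=2$ there are also edges joining consecutive $V$'s or consecutive $D$'s, and these join a low index to a high one. For each edge we have just excluded one direction, so by (3.4) the other holds. By (2.5), Lemma 3 and conjugation, the orders of $K^\pm$ and $F/K^\pm$ are the restrictions of (4.4). For $K^\pm$ with $\delta=2$ this is the Bernard-Felder diagram [8].

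*Step 3: submodules are determined by down-sets.* Put $A=K^+\cap K^-$ and $B=F/(K^++K^-)$. The module $A$ is bounded, so it has no factor $D$. The $V_j^\downarrow$ form a submodule of $K^+$. It maps to zero in $F/K^-$, because every nonzero submodule of $F/K^-$ has a factor $D$. So the factors of $A$ are the $V_j^\downarrow$, and those of $B$ are the $V_j^\uparrow$.

For $X\subset F$, let $\operatorname{supp}X$ consist of the $V_j^\downarrow$ in $X\cap A$, the $D_j^\pm$ in $X$, and the $V_j^\uparrow$ in the image of $X$ in $B$. Applying Step 2 to $X\cap K^\pm$ and to the images of $X$ in $F/K^\pm$ shows that this is a down-set.

When both copies of $V_j$ occur, $V_j^\uparrow>V_j^\downarrow$. So the support and the composition multiplicities determine each other. Moreover, if $V_j^\downarrow$ occurs in $F$, it lies in $\operatorname{supp}X$ as soon as $V_j$ is a factor of $X$. It follows that the support of a sum is the union of the supports. By additivity of multiplicities, the support of $X\cap X'$ is the intersection of the supports.

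If $\operatorname{supp}X\subset\operatorname{supp}X'$, then $X+X'$ and $X'$ have the same multiplicities, so $X\subset X'$.

*Step 4: every down-set occurs.* By taking sums, it suffices to realize the down-set of a single element. For $V_j^\downarrow$ and $D_j^\pm$ this is done inside $K^\pm$.

For $V_j^\uparrow$, let $M'\subset\mathcal F_p$ be the smallest submodule having the factors $\mathcal L_j$ and, if $j\ge\delta$, $\mathcal L_{j-\delta}$. For small $t\ne0$, the inverse of (2.6) carries $R(M')$ to a submodule of $F(x-t,y+t)$. Its graded pieces are subspaces of fixed finite-dimensional spaces and depend rationally on $t$. Their limits in the Grassmannians as $t\to0$ form a submodule $X'\subset F$ with the character of $R(M')$.

By (4.5), $X'$ contains $V_j$ with its full multiplicity, so $V_j^\uparrow\in\operatorname{supp}X'$. Every $D_i^\pm$ in this support lies below $V_j^\uparrow$, and every $V_i^\downarrow$ in it lies below one of those $D$'s. Intersect $X'$ with the preimage of the smallest submodule of $B$ having the factor $V_j^\uparrow$. The support of the result is exactly the down-set of $V_j^\uparrow$. ∎

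The socle layers can be read from (4.4). Starting from the socle, they are
$$
\begin{aligned}
\delta=2:&\quad V^\downarrow_{\rm low}\ \big|\ V^\downarrow_{\rm high},\,D^\pm_{\rm low}\ \big|\ D^\pm_{\rm high},\,V^\uparrow_{\rm low}\ \big|\ V^\uparrow_{\rm high},\\
\delta=1:&\quad V^\downarrow\ \big|\ D^\pm\ \big|\ V^\uparrow.
\end{aligned}\tag{4.6}
$$

We turn to $\kappa\notin\mathbb Q_{>0}$. By (2.2) it suffices to treat $p\ge0$. Let $\mathcal W_p=M^\pm(p)/M^\pm(-p)$ be the Weyl module, which is zero for $p=0$. Its factors are the $V_j$ with $j<\delta$.

**Theorem 3.** *Let $x,y\in\mathbb Z'$, $p\ge0$ and $\kappa\notin\mathbb Q_{>0}$. Then $\Omega F$ is the fibre product*
$$\Omega F\cong M^+(p)\times_{\mathcal W_p}M^-(p).\tag{4.7}$$
*Its submodules are listed by the following data:*

1. *down-sets $\Sigma^\pm$ of the ordered sets (3.3);*
2. *a set $\Gamma\subset\Sigma^+\cap\Sigma^-$ equal to $\emptyset$, to some $\{V_j\}$, or, if $\delta=2$, to some $\{V_j,V_{j+1}\}$, such that $\Sigma^\pm\setminus\Gamma$ are down-sets containing no $V_i$ with $i<\delta$.*

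*The data give one submodule if $\Gamma$ is empty or contains a $V_i$ with $i<\delta$. Otherwise they give a family parametrized by $\mathbb C^\times$.*

*Proof.* By (3.2), $\mathcal F_p$ is a Verma module. Let $w$ be its generator. By Lemma 2 the vectors $w_n$ generate $\tilde F$. Those with $n<y$ lie in $\tilde K$. The coefficient in (2.8) is $(x+r)(y-r)$, which is nonzero for $r>y$. Hence $w_{y+1/2}$ generates $\tilde F/\tilde K$, and (4.2) gives $\Omega K^+\cong M^+(-p)$.

The submodule generated by $w_{y-1/2}$ has $\Phi_1=\mathcal F_p$. So the natural map $M^-(p)\to\Omega\tilde K$ has bounded cokernel. By (4.2) its kernel is bounded as well. An $\widehat{sl}(2)$ Verma module has no nonzero bounded submodule, because the zero mode of one root current acts freely. The map is therefore an isomorphism.

Using conjugation, we now have $\Omega K^\pm\cong M^\pm(-p)$ and $\Omega(F/K^\pm)\cong M^\mp(p)$. The bounded module $K^+\cap K^-$ must vanish. Thus $F$ is the fibre product of $F/K^+$ and $F/K^-$ over $F/(K^++K^-)$, which is (4.7).

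By Goursat's lemma, a submodule of $M^+(p)\oplus M^-(p)$ is given by its two projections, with factor sets $\Sigma^\pm$, and an isomorphism between quotients of them. The common quotient has only factors $V_j$. In (3.3) the factor $D_j^\pm$ lies between $V_j$ and every $V_i$ with $i\ge j+\delta$. So the factor set $\Gamma$ of this quotient has one of the stated forms. If $\Gamma\neq\emptyset$, the quotient is a simple module or a Weyl module, and the isomorphism exists and is unique up to $\mathbb C^\times$.

The submodule lies in (4.7) exactly when its two maps to $\mathcal W_p$ agree. This requires every $V_i\in\Sigma^\pm$ with $i<\delta$ to lie in $\Gamma$. If there is no such $V_i$, both maps vanish. Otherwise they are nonzero and proportional, and they agree for exactly one value of the scalar. ∎

A family occurs exactly when $V_\delta$ exists, that is, when $\kappa=-u/v$ and $p>2u$. In the other cases of Theorem 3, $F$ is multiplicity-free. The families are the Fock space counterpart of the pairs of singular vectors of equal weight in N=2 Verma modules [10][11]. Combining the three theorems, we obtain the following.

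**Corollary.** *The lattice $\operatorname{Sub}F(x,y)$ fails to be distributive exactly when $\kappa=-u/v<0$, $x,y\in\mathbb Z'$ and $|x+y|>2u$. If $c$ is not a rational number greater than 3, then $F(x,y)$ has Loewy length at most four.*

## 5. Hamiltonian Reduction of SL(2,1) Wakimoto Modules

The superpartners of the KM currents decouple as free fields [21], so we work with the ordinary currents. Let the level be $k\ne-1$, and put $\kappa=1/(k+1)$. Take bosons $\beta,\gamma,A_1,A_2$ and fermions $\Psi_i,\Psi_i^\dagger$ with
$$\gamma(z)\beta(w)\sim\frac1{z-w},\qquad\Psi_i^\dagger(z)\Psi_j(w)\sim\frac{\delta_{ij}}{z-w},\qquad A_1(z)A_2(w)\sim\frac{k+1}{(z-w)^2}.$$
The Wakimoto currents for the two odd simple roots [3][4] take the form
$$
\begin{aligned}
&e_1=\Psi_1^\dagger,\qquad e_2=\Psi_2^\dagger+\beta\Psi_1,\qquad e_\theta=\beta,\\
&h_1=A_1+:\!\Psi_2^\dagger\Psi_2\!:+:\!\gamma\beta\!:,\qquad h_2=A_2+:\!\Psi_1^\dagger\Psi_1\!:+:\!\gamma\beta\!:,\\
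&f_1=\,:\!(\gamma-\Psi_1\Psi_2)e_2\!:+\big(A_1+(k+1)\partial\big)\Psi_1,\\
&f_2=\gamma e_1+\big(A_2+(k+1)\partial\big)\Psi_2.
\end{aligned}\tag{5.1}
$$
The remaining current $f_\theta$ is generated by $f_1$ and $f_2$. Let $W=W(\lambda_1,\lambda_2)$ be the Fock module built on the ghost vacuum, with zero modes $A_{i,0}=\lambda_i$.

Write $\beta(z)=\sum\beta_mz^{-m-1}$. The mode $\beta_{-1}$ acts freely on $W$, and on $W[\beta_{-1}^{-1}]$ the geometric series defines a field $\beta^{-1}(z)$. Put
$$\sigma=\beta^{-1}\partial\beta,\quad a=\kappa A_1-\sigma,\quad b=\kappa A_2,\quad\psi^+=\Psi_2^\dagger,\quad\psi^-=\Psi_2-\beta^{-1}e_1.$$
The four systems
$$(a,b),\qquad(\psi^+,\psi^-),\qquad(e_2,\beta^{-1}e_1),\qquad(\beta^{\pm1},h_2)\tag{5.2}$$
supercommute with each other. The first two are those of sect. 2, and the third is a free fermion pair. In the fourth, the nonzero modes of $\sigma$ and $h_2$ form a Heisenberg algebra. This system generates from the vacuum the simple module
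$$\mathbb C[\beta_{-1}^{\pm1},\beta_{-2},\dots]\otimes\mathbb C[h_{2,-1},h_{2,-2},\dots].$$

All the original free fields can be expressed by (5.2), with $\gamma$ recovered from $:\!h_2\beta^{-1}\!:$. The zero mode of $\sigma$ vanishes. Therefore
$$W[\beta_{-1}^{-1}]=\Pi\otimes F(x,y),\qquad x=\kappa\lambda_1-\tfrac12,\quad y=\kappa\lambda_2-\tfrac12,\tag{5.3}$$
where $\Pi$ is a simple module over the last two systems.

Wick's theorem gives
$$:\!h_2(\beta^{-1}e_1)\!:\,=\gamma e_1+A_2\beta^{-1}e_1+\partial(\beta^{-1}e_1).$$
The same identity holds with the indices exchanged and $\gamma$ replaced by $\gamma-\Psi_1\Psi_2$. With $G^\pm$ and $J$ as in (2.1), the currents become
$$
\begin{aligned}
f_2&=(k+1)G^-+:\!h_2(\beta^{-1}e_1)\!:+k\,\partial(\beta^{-1}e_1),\\
f_1&=-(k+1)\beta^{-1}G^++:\!h_1(\beta^{-1}e_2)\!:+k\,\partial(\beta^{-1}e_2),\\
h_1&=h_2+J+:\!e_2(\beta^{-1}e_1)\!:+k\sigma.
\end{aligned}\tag{5.4}
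$$
This is a form of Semikhatov's inverse reduction [17][22].

By (5.4), the currents and $\beta^{-1}$ generate the same algebra as the N=2 currents and the last two systems of (5.2). Since $\Pi$ is simple, each submodule $X\subset W$ satisfies
$$X[\beta_{-1}^{-1}]=\Pi\otimes H(X)$$
for a unique N=2 submodule $H(X)\subset F(x,y)$. The constraint $e_\theta=1$ removes the fourth system, so $H(X)$ is the Hamiltonian reduction of $X$ with the decoupled fermion pair dropped.

**Theorem 4.** *Let $k\ne-1$, and let $x,y$ be as in (5.3).*

*(a) The map $H:\operatorname{Sub}W\to\operatorname{Sub}F(x,y)$ is a surjective lattice homomorphism. We have $H(X)=H(X')$ exactly when $\beta_{-1}$ is locally nilpotent on $(X+X')/(X\cap X')$.*

*(b) If $\lambda_1+\lambda_2-k\notin\mathbb Z$, then $H$ is an isomorphism.*

*(c) If $\lambda_1+\lambda_2\notin\mathbb Z$, then $\operatorname{Sub}W\cong\operatorname{Sub}F(x,y+1)$.*

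*In particular, for $k\notin\mathbb Z$, Theorems 1–3 give all submodules of every $W(\lambda_1,\lambda_2)$.*

*Proof.* (a) Localization is exact, and it kills precisely the modules on which $\beta_{-1}$ is locally nilpotent. A submodule $Y\subset F(x,y)$ is the image of $W\cap(\Pi\otimes Y)$.

(b) The mode $f_{\theta,1}$ is locally nilpotent on $W$. If $\beta_{-1}$ is locally nilpotent on a nonzero subquotient, that subquotient is integrable for the $sl(2)$ generated by these two modes. The coroot $k-h_{1,0}-h_{2,0}$ then has an integer eigenvalue. Its eigenvalues on $W$ lie in $k-\lambda_1-\lambda_2+\mathbb Z$, so this is impossible.

(c) Give $\beta,\Psi_i^\dagger,A_i$ weight one and $\gamma,\Psi_i$ weight zero, with no background charge. The currents (5.1) are then primary. So the contragredient free field module $W'$ has the lattice opposite to $\operatorname{Sub}W$.

The module $W'$ is $W(-\lambda_1,-\lambda_2)$ twisted by
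$$(\beta,\gamma,\Psi_1^\dagger,\Psi_1)\mapsto(z^{-1}\beta,\ z\gamma,\ z^{-1}\Psi_1^\dagger,\ z\Psi_1).$$
This twist fixes $b$ and both fermion pairs of (5.2), and adds $z^{-1}$ to $a$. Inverting $\beta_0$ in $W'$ therefore gives (5.3) with $F(-x,-y-1)$ in place of $F(x,y)$.

The argument of (b) now applies to the $sl(2)$ generated by $\beta_0$ and $f_{\theta,0}$. Its coroot has eigenvalues in $-\lambda_1-\lambda_2+\mathbb Z$. Hence $\operatorname{Sub}W'\cong\operatorname{Sub}F(-x,-y-1)$, and (2.2) completes the proof. ∎

## 6. Discussions

We have classified the submodules of the N=2 Feigin-Fuchs modules for all momenta and all $c\ne3$. The excluded value corresponds to the critical level $k=-1$, where (2.1) degenerates. For rational $c<3$, which includes all minimal models, a factor can occur twice, but its upper copy always generates the lower one. This is why the lattice remains distributive.

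For SL(2,1), one case is only partly settled. If $k$ and $\lambda_1+\lambda_2$ are both integers, Theorem 4(a) determines the submodules only up to subquotients on which $\beta_{-1}$ is locally nilpotent.

It would also be interesting to treat $\mathrm{SL}(n+1,n)$. Lemma 1 uses only one odd simple root, so it should extend. The missing ingredient is a higher rank substitute for the multiplicity-free structure used in sect. 3.
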